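# A short proof of the exponential law for the gap time in a dynamic Poisson point process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particles are born uniformly on $[0,1]$ at rate $\lambda$ and die independently at rate $1$. Foxall and Soubrier proved that the first time a large gap of length $w$ appears is asymptotically exponential, with mean asymptotic to $e^{\lambda w}/(\lambda^2w(1-w))$. We give a short, self-contained proof based on one exact identity and one coupling. It also gives an explicit condition on $w$, allows $w\to1$, and bounds the error in equilibrium.

## 1. Known results and what is new

Let $(X_t)$ be the Markov process on finite subsets of $[0,1]$ in which a uniform point is added at rate $\lambda$ and each point is removed at rate $1$. Fix $w=w_\lambda\in(0,1]$. A *window* is an interval $W_y=(y,y+w)$ with $0\le y\le 1-w$. Let $A$ be the set of configurations that leave some window empty, and put
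$$\tau=\inf\{t\ge0:X_t\in A\},\qquad N=|X_0|.$$

### The theorem of Foxall and Soubrier

Theorem 1.1 of [FS] says that for each $\alpha>0$ there is a $C$ with the following property. Suppose that, as $\lambda\to\infty$,

- **(a)** $\liminf \lambda w/\log\lambda\ge C$;
- **(b)** $\limsup w<1$;
- **(c)** with probability tending to $1$, every open subinterval of $[0,1]$ of length $w/2$ contains at least $\alpha\lambda w/2$ points of $X_0$;
- **(d)** $P(\log N\le C_1\lambda)\to1$ for some constant $C_1$.

Then
$$\textbf{(i)}\ \ \tau/E\tau\Rightarrow \mathrm{Exp}(1),\qquad\qquad \textbf{(ii)}\ \ E\tau\sim \frac{e^{\lambda w}}{\lambda^2w(1-w)}.$$

The printed statement needs two corrections. First, the factor $\lambda$ in (a) is missing there by a misprint. Second, a bound in probability such as (d) cannot control $E\tau$, and Section 6 gives a counterexample. The proof in [FS] assumes $\log N=O(\lambda)$ outright. Theorem 1 below contains that case, and it also gives the limit law under (d) exactly as printed.

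To my knowledge, the proof in [FS] is the only one in the literature. It develops a limit theory for one-dependent regeneration cycles and an ergodic theory of exit cycles. It then uses stochastic domination for a conditioned Poisson process and martingale estimates for the particle count. A more recent general criterion of Long [Lo, Theorem 2.3] also derives exponential laws from stationary entry rates. It concerns finite chains, and it takes a uniform mixing bound and a sharp one-block hitting estimate as hypotheses.

### Results

Throughout, write
$$L=\lambda w,\qquad \beta=1+\lambda(1-w),\qquad r=\beta Le^{-L}.$$

**Theorem 1.** *Let $\alpha>0$. Assume (a) with any $C>2/\min(\alpha,1)$, and assume (c) and (d). Then*
$$r\tau\Rightarrow\mathrm{Exp}(1).$$
*Suppose in addition that $\log N\le C_1\lambda$ almost surely or, more generally, that*
$$\textbf{(e)}\qquad r\,E\log^+N\to0 .$$
*Then $E\tau\sim1/r$, and hence $\tau/E\tau\Rightarrow\mathrm{Exp}(1)$.*

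Under (b) we have $r\sim\lambda^2w(1-w)e^{-\lambda w}$, so Theorem 1 gives (i) and (ii). Section 6 shows that (e) cannot be replaced by a weaker condition on the law of $N$, and that the range of $C$ is optimal when $\alpha\ge1$.

Theorem 1 follows from an estimate in equilibrium.

**Theorem 2.** *Let $\tau_Y$ be the gap time of the process started from a Poisson process $\xi$ of intensity $\lambda$, and let $p=P(\xi\in A)$. Then $p\le r/L$. There is an absolute constant $K$ such that, whenever $L\ge2$,*
$$\sup_{t\ge0}\big|P(r\tau_Y>t)-(1-p)e^{-t}\big|\le K\,\frac{\log L}{L}.$$

In particular, the exponential limit holds in equilibrium as soon as $\lambda w-\log\lambda\to\infty$.

The main contribution is the proof. Theorem 2, the explicit range of $C$, and the formula for the mean without (b) also go beyond [FS].

### Method and credit

We empty one window of $\xi$ and insert two points. Let $\tau^*$ be the gap time from this modified configuration. We show that

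1. $\frac{d}{dt}P(\tau_Y>t)=-r\,P(\tau^*>t)$, exactly;
2. $\tau^*=\tau_Y$ with high probability.

Together these give both the exponential law and its rate.

The principle that a hitting time is nearly exponential when it is close in law to a return time is due to Hirata, Saussol and Vaienti [HSV]. Haydn, Lacroix and Vaienti [HLV] give the underlying integral relation, and Peköz and Röllin [PR] develop a coupling form of the principle. From [FS] I take three ideas: using intervals of length $w/2$, waiting for the initial particles to die, and observing that a gap refills before the particle that closed it dies. No result from these papers is used.

Apart from elementary properties of Poisson and Markov jump processes, we need only the Mecke formula [LP, Theorem 4.1]. For a Poisson process $\xi$ of intensity $\lambda$ on $[0,1]$ and measurable $f\ge0$, it states that
$$E\sum_{a\in\xi}f(a,\xi)=\lambda\int_0^1Ef(a,\xi\cup\{a\})\,da .$$

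## 2. Construction

Let $Z$ be the process started from the empty set. Then $Z_t$ is Poisson with intensity $\lambda(1-e^{-t})$. To start from any other configuration, chosen independently of $Z$, give its points independent $\mathrm{Exp}(1)$ lifetimes and add to $Z_t$ those still alive at time $t$.

All processes below use the same $Z$. A point shared by two initial configurations has the same lifetime in both. We write $P_\zeta$ and $E_\zeta$ for a start from a fixed configuration $\zeta$.

Let $\xi$ be Poisson with intensity $\lambda$, independent of $X_0$, and let $Y$ be the process started from $\xi$. The survivors of $\xi$ at time $t$ are Poisson with intensity $\lambda e^{-t}$, so $Y$ is stationary.

Put $m=L/2$. The *cells* are the intervals $(kw/2,(k+1)w/2)$, $k=0,1,\dots$, that lie in $[0,1]$. There are at most $\lambda/m$ cells, and every window contains one. For every cell $I$, every initial law and $0\le s\le T$,
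$$P\big(X_t\cap I=\emptyset\text{ for some }t\in[s,T]\big)\le(1+mT)\sup_{s\le t\le T}P(X_t\cap I=\emptyset).\tag{1}$$
Indeed, on the event on the left, either $I$ is empty at time $T$, or a particle is born into the empty cell $I$ during $(s,T]$. The expected number of such births is $m\int_s^TP(X_t\cap I=\emptyset)\,dt$.

## 3. An exact identity

Choose $(U,V)$ independently of everything above, as follows. With probability $1/\beta$ let $U=0$, and otherwise let $U$ be uniform on $[0,1-w]$. Given $U$, let $V$ be uniform on $W_U$. Let $Y^*$ be the process started from
$$\xi^*=(\xi\setminus W_U)\cup\{U,V\},$$
and let $\tau^*$ be its gap time.

**Lemma 3.** *We have $p\le r/L$, and for all $t\ge0$,*
$$P(\tau_Y\le t)=p+r\int_0^tP(\tau^*>s)\,ds .$$

*Proof.* Let $g_s(\zeta)=P_\zeta(\tau>s)$. This function vanishes on $A$, and it is unchanged by adding a point at $0$.

The event $\{\tau_Y\le t\}$ occurs in one of two mutually exclusive ways. Either $Y_t\in A$, or there is a unique time $u\in(0,t]$ at which $Y$ leaves $A$ and then stays outside $A$ through time $t$. Only a birth can take $Y$ out of $A$. Births occur at rate $\lambda\,du\,dx$ independently of the past, and $Y_{u-}$ has the law of $\xi$. The Markov property at birth times, with $s=t-u$, therefore gives
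$$P(\tau_Y\le t)=p+\lambda\int_0^tE\Big[\mathbf 1_A(\xi)\int_0^1g_s(\xi\cup\{x\})\,dx\Big]ds.\tag{2}$$

Call $a\in\{0\}\cup\xi$ an *anchor* if $a\le1-w$ and $\xi\cap W_a=\emptyset$. Sliding an empty window to the left shows that $\xi\in A$ if and only if there is an anchor.

A fixed window $W_a$ is empty with probability $e^{-L}$, independently of $\xi\setminus W_a$. Hence the Mecke formula, with the term $a=0$ added separately, gives for measurable $f\ge 0$
$$E\sum_{a\text{ anchor}}f(a,\xi\cup\{a\})=\beta e^{-L}\,Ef\big(U,(\xi\setminus W_U)\cup\{U\}\big).\tag{3}$$
Taking $f=1$ yields $p\le\beta e^{-L}=r/L$.

The windows of distinct anchors are disjoint. So if $\xi\in A$ and $\xi\cup\{x\}\notin A$, there is exactly one anchor $a$, and $x\in W_a$. Consequently
$$\mathbf 1_A(\xi)\int_0^1g_s(\xi\cup\{x\})\,dx=\sum_{a\text{ anchor}}\int_{W_a}g_s(\xi\cup\{a,x\})\,dx .$$
By (3), the right side has expectation $\beta e^{-L}w\,P(\tau^*>s)$. Substitute this into (2). ∎

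## 4. A coupling

**Lemma 4.** *For $L\ge2$ we have $P(\tau^*\ne\tau_Y)\le K(\log L)/L$, where $K$ is an absolute constant.*

*Proof.* By enlarging $K$, we may assume that $m$ is so large that $\delta:=6(\log m)/m$ satisfies $0<\delta\le1\le m$.

The processes $Y$ and $Y^*$ always agree outside $[U,U+w)$. Call a window *near* if it meets this interval. Every near window lies in $(U-w,U+2w)$, so it contains one of the at most six cells lying in that interval. Call these cells *local*. Consider four events.

1. *All points of $(\xi\cap W_U)\cup\{U,V\}$ are dead by time $m$.* This fails with probability at most $(L+2)e^{-m}$.

2. *Every local cell is occupied by $Y$ throughout $[0,m]$, and by $Z$ throughout $[\delta,m]$.* Condition on $U$ and apply (1), using $1-e^{-\delta}\ge\delta/2$. The failure probability is at most $6(1+m^2)(e^{-m}+m^{-3})$.

3. *The points $U$ and $V$ are alive at time $\delta$.* This fails with probability at most $2\delta$.

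4. *If $V+w\le1$, then some point of $\xi\cap(U+w,V+w)$ is alive at time $\delta$.* Since $V-U$ is uniform on $(0,w)$, this fails with probability at most $\int_0^1\exp(-Le^{-\delta}z)\,dz\le e/L$.

The failure probabilities sum to $O((\log L)/L)$. Suppose that all four events occur. We claim that no near window is empty, in either process, during $[0,m]$.

Event 2 gives this for $Y$, and also for $Y^*\supseteq Z$ during $[\delta,m]$. It remains to consider $Y^*$ during $[0,\delta]$. A near window $W_y$ has $U-w<y<U+w$, and

- if $y<U$, it contains $U$;
- if $U\le y<V$, it contains $V$;
- if $y\ge V$, then $V+w\le1$ and it contains $(U+w,V+w)$.

By events 3 and 4, it contains a point of $\xi^*$ that is alive throughout $[0,\delta]$. This proves the claim.

All other windows have the same contents in both processes, and by event 1 the processes coincide from time $m$ on. Hence $Y$ and $Y^*$ lie in $A$ at exactly the same times. ∎

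**Proof of Theorem 2.** Let $F(t)=P(r\tau_Y>t)$ and $F^*(t)=P(r\tau^*>t)$. Lemma 3 gives the bound on $p$ and the identity $F(t)=1-p-\int_0^tF^*(s)\,ds$. Thus $F$ is absolutely continuous and $(e^tF)'=e^t(F-F^*)$ almost everywhere. Integrating,
$$\big|F(t)-(1-p)e^{-t}\big|=\Big|\int_0^te^{s-t}\big(F(s)-F^*(s)\big)\,ds\Big|\le P(\tau^*\ne\tau_Y).$$
Now apply Lemma 4. ∎

## 5. Proof of Theorem 1

Replacing $\alpha$ by $\min(\alpha,1)$, we may assume that $\alpha\le1$. Since $C>2$ and $Le^{-L}$ is decreasing for $L\ge1$, hypothesis (a) gives
$$r\lambda\le\lambda(1+\lambda)Le^{-L}\to0.\tag{4}$$
In particular, the almost sure bound $\log N\le C_1\lambda$ implies (e). Also $p\to0$, so Theorem 2 gives $F(t)\to e^{-t}$ uniformly in $t$.

**Upper bound.** Let $\sigma$ be the time at which the last point of $X_0$ dies, with $\sigma=0$ if $N=0$. For $t\ge\sigma$ we have $X_t=Z_t\subseteq Y_t$, so a window that is empty for $Y$ is empty for $X$. Therefore
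$$\tau\le\sigma+\tau',\qquad\text{where }\tau'=\inf\{t\ge0:Y_{\sigma+t}\in A\}.\tag{5}$$
Since $Y$ is stationary and independent of $\sigma$, the time $\tau'$ has the law of $\tau_Y$. Moreover
$$E[\sigma\mid X_0]=\sum_{k=1}^N\frac1k\le\min(N,\,1+\log^+N).\tag{6}$$
By (d), (4), (6) and Markov's inequality, $r\sigma\to0$ in probability. Hence $\limsup P(r\tau>t)\le e^{-t}$.

**Lower bound.** Condition on an $X_0$ that has the property in (c), and put $u=1-e^{-t}$. A given cell is empty at time $t$ with probability at most
$$u^{\alpha m}e^{-mu}\le e^{-\alpha m(1-u)-mu}\le e^{-\alpha m}.$$
Take $T=2\log\lambda$. By (1) and a union bound over the cells,
$$P(\tau\le T)\le o(1)+\frac\lambda m(1+mT)e^{-\alpha m}\to0,$$
because $\liminf\alpha m/\log\lambda\ge\alpha C/2>1$.

With probability at least $1-\lambda e^{-T}=1-1/\lambda$, all points of $\xi$ are dead by time $T$. In that case $Y_t=Z_t\subseteq X_t$ for $t\ge T$, so $\tau>T$ implies $\tau\ge\tau_Y$. Thus $P(\tau\ge\tau_Y)\to1$, and $\liminf P(r\tau>t)\ge e^{-t}$.

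The two bounds prove that $r\tau\Rightarrow\mathrm{Exp}(1)$.

**The mean.** Let $M_n=E[\tau_Y\wedge n]$. By (5) and (6), $E_\zeta[\tau\wedge n]\le|\zeta|+M_n$ for every configuration $\zeta$. Apply the Markov property of $Y$ at time $1/r$. Since $E|Y_{1/r}|=\lambda$, we obtain
$$M_n\le E[\tau_Y\wedge r^{-1}]+\lambda+F(1)M_n .$$
Rearranging and letting $n\to\infty$ gives
$$rE\tau_Y\le\frac{\int_0^1F(t)\,dt+r\lambda}{1-F(1)},$$
and the right side tends to $(1-e^{-1})/(1-e^{-1})=1$ as $\lambda\to\infty$. Under (e), it follows from (5) and (6) that
$$rE\tau\le r(1+E\log^+N)+rE\tau_Y\le1+o(1).$$
Fatou's lemma and $r\tau\Rightarrow\mathrm{Exp}(1)$ give $\liminf rE\tau\ge1$. Hence $rE\tau\to1$. ∎

## 6. Sharpness of the hypotheses

This section is not needed for the proofs above. Take $X_0=\{1/N,2/N,\dots,1\}$, where $N\ge\lambda^4$ may be random, and suppose that $w\ge1/\lambda$. Then (c) holds for every $\alpha$.

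Each cell initially contains at least $Nw/2-1$ points, and each point is alive at time $\frac12\log N$ with probability $N^{-1/2}$. Hence
$$P\big(\tau\le\tfrac12\log N\,\big|\,N\big)\le\frac2w\exp\Big(-\frac{Nw/2-1}{\sqrt N}\Big)\le2\lambda e^{1-\lambda/2}\to0.\tag{7}$$

**Condition (e) is necessary for these initial states.** Assume (a) as in Theorem 1, and assume (d), but suppose that (e) fails. For example, let $N=\lceil e^{\lambda^2/r}\rceil$ with probability $1/\lambda$, and $N=\lceil\lambda^4\rceil$ otherwise.

Put $B=\{\log N>C_1\lambda\}$. The first part of Theorem 1 and Fatou's lemma give $\liminf rE[\tau;B^c]\ge1$. By (7), for large $\lambda$,
$$rE[\tau;B]\ge\tfrac14\,rE[\log N;B].$$
By (4) and the failure of (e), the right side does not tend to $0$. So $\limsup rE\tau>1$, although $r\tau\Rightarrow\mathrm{Exp}(1)$. With $w=1/2$, this example satisfies (a)–(d) for every $\alpha$ and $C$, and it violates both (i) and (ii).

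Under (a)–(d) alone, (i) and (ii) do hold for every initial law if $E\tau$ is replaced by $E[\tau\mid\log N\le C_1\lambda]$. To see this, apply Theorem 1 to the conditioned initial law.

**The constant $2$ is optimal.** Take $\lambda w=2\log\lambda$ and $N=\lfloor e^\lambda\rfloor$. Then (b) and (c) hold, and $\log N\le\lambda$ surely. But $r\lambda\sim2\log\lambda$, so (7) gives $r\tau\to\infty$ in probability, and (ii) fails. Thus the range $C>2$ cannot be enlarged when $\alpha\ge1$.
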